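\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\title{Short tight cycles in sparse hypergraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{lemma}[theorem]{Lemma}
\DeclareMathOperator{\ex}{ex}
\DeclareMathOperator{\Ent}{Ent}
\DeclareMathOperator{\dens}{dens}

\begin{document}
\maketitle

\begin{abstract}
By the Moore bound, an $n$-vertex graph of average degree $d\geq 3$ has a cycle of length $O(\log n/\log d)$. We prove the analogue of this bound for tight cycles, up to a factor of $\log\log d$. If $d$ is at least a suitable power of $\log n$, then every $r$-uniform hypergraph with $n$ vertices and $dn^{r-1}$ edges contains a tight cycle of length $O(\frac{\log n}{\log d}\log\log d)$, and in fact of every length divisible by $r$ from this value up to $d^{1-\epsilon}$. For polylogarithmic $d$, this determines the shortest length that can be guaranteed up to a factor of $\log\log\log n$. The proof finds a weighting of the edges that satisfies an entropy inequality, and applies the Herbst argument to the distance measured along tight paths.
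\end{abstract}

\section{Introduction}

The \emph{extremal number} $\ex(n,\mathcal F)$ of an $r$-uniform hypergraph $\mathcal F$, or of a family of them, is the largest number of edges in an $n$-vertex $r$-uniform hypergraph with no copy of $\mathcal F$. For cycles in graphs, the relation between density and length is well understood. A graph with $n$ edges has a cycle. A graph of average degree $d\geq 3$ has a cycle of length $O(\log n/\log d)$ by the Moore bound \cite{AHL}. Finally, Bondy and Simonovits \cite{BS} showed that $O(kn^{1+1/k})$ edges force a cycle of length exactly $2k$.

The \emph{tight cycle} $C^{(r)}_\ell$ has $\ell\geq r+1$ cyclically ordered vertices, and its edges are the sets of $r$ consecutive vertices. S\'os and Verstra\"ete (see \cite{MPS,V}) asked how many edges force a tight cycle of some length. Huang and Ma \cite{HM} showed that the natural guess $\binom{n-1}{r-1}$ is too small. Sudakov and Tomon \cite{ST} proved that $n^{r-1}e^{O(\sqrt{\log n})}$ edges suffice, and Letzter \cite{Let} lowered this to $O(n^{r-1}(\log n)^5)$. On the other hand, B.~Janzer \cite{J} showed that $\Omega(n^{r-1}\log n/\log\log n)$ edges are needed when $r\geq 3$.

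Here we ask how short a tight cycle can be found in a hypergraph with $dn^{r-1}$ edges. A random construction, recalled in Section \ref{sec:conc}, shows that there may be none shorter than $\Omega(\log n/\log d)$. For constant lengths, Conlon (see \cite{C,MPS}) conjectured that this is the truth: $\ex(n,C^{(r)}_\ell)=O(n^{r-1+c/\ell})$ for some $c=c(r)$ whenever $r\mid\ell$. The divisibility is necessary, because of $r$-partite hypergraphs. The proof in \cite{ST} gives cycles of length $O((\log n)^2)$, for $d\geq e^{c\sqrt{\log n}}$. We show that the random construction is optimal up to a factor of $\log\log d$, as soon as $d$ exceeds a power of $\log n$.

\begin{theorem}\label{thm:girth}
For every $r\geq 2$ and $0<\epsilon<1$ there exists $C$ such that the following holds for all large $n$. Let $d\geq(\log n)^C$, and let $\mathcal H$ be an $r$-uniform hypergraph with $n$ vertices and at least $dn^{r-1}$ edges. Then $\mathcal H$ contains a tight cycle of length $\ell$ for every $\ell$ divisible by $r$ with
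$$C\,\frac{\log n}{\log d}\,\log\log d\leq\ell\leq d^{1-\epsilon}.$$
\end{theorem}

In particular, $n^{r-1}(\log n)^{O(1)}$ edges force a tight cycle of length $O(\log n\cdot\log\log\log n/\log\log n)$, and this is sharp apart from the triple logarithm. At the density considered in \cite{ST} we obtain length $O(\sqrt{\log n}\,\log\log n)$. Theorem \ref{thm:girth} follows from a bound on the extremal number of a single cycle.

\begin{theorem}\label{thm:ex}
For every $r\geq 2$ there exists $C$ such that the following holds for all large $n$. If $\kappa\geq 1$, $r\mid\ell$ and $\ell\geq C\frac{\log(2\kappa)}{\kappa}\log n$, then
$$\ex(n,C^{(r)}_\ell)\leq C\ell\, e^{4r\kappa}(\log n)^9\,n^{r-1}.$$
\end{theorem}

Take $\kappa$ to be a large constant times $1+\beta\log(2+\beta)$, where $\beta=(\log n)/\ell$. Together with the random construction, this gives the following.

\begin{corollary}\label{cor:beta}
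For every $r\geq 2$ there exist $c,C>0$ such that if $n$ is large, $\ell>r$, $r\mid \ell$ and $\beta=(\log n)/\ell$, then
$$c\,e^{(r-1)\beta}\leq \frac{\ex(n,C^{(r)}_\ell)}{n^{r-1}}\leq C\ell(\log n)^9\,e^{C\beta\log(2+\beta)}.$$
\end{corollary}

In this notation, Conlon's conjecture predicts $e^{O(\beta)}$. We do not prove the conjecture. Our exponent is larger by the factor $\log(2+\beta)$, which is small for long cycles, but makes the bound trivial when $\ell$ is fixed.

\section{Preliminaries}\label{sec:prelim}

All logarithms are natural, and implied constants depend only on $r$. We use the $r$-line-graphs of Sudakov and Tomon \cite{ST}. Let $A_1,\dots,A_r$ be disjoint sets, whose elements we call \emph{coordinates}. An \emph{$r$-line-graph} $G$ has vertex set $V(G)\subset A_1\times\dots\times A_r$, and two vertices are adjacent if they differ in a single coordinate. Thus the vertices of $G$ are the edges of an $r$-partite hypergraph. Subgraphs are always induced, and indices of coordinates are taken modulo $r$.

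For $y=(y_1,\dots,y_r)\in V(G)$, the \emph{$i$-block} $B_i(y)$ consists of the vertices that agree with $y$ outside the $i$-th coordinate. Blocks with different indices $i$ are regarded as different. If $G$ has $p(G)$ blocks, its \emph{density} is $\dens(G)=r|V(G)|/p(G)$.

A \emph{tight path} in $G$ is a sequence $v_1,\dots,v_m$ of $m\geq r$ distinct coordinates such that $v_j\in A_j$ for every $j$, and any $r$ consecutive terms form a vertex of $G$. It makes $m-r$ \emph{steps}. It \emph{ends at} the $i$-block $B$ if its last $r-1$ terms are the coordinates common to the vertices of $B$, in the order $i+1,\dots,i-1$. We will use the following observation: if $P$ ends at $B_i(y)$ and $y_i\notin P$, then appending $y_i$ gives a tight path that ends at $B_{i+1}(y)$.

Every $r$-uniform hypergraph has an $r$-partite subgraph with at least $r!/r^r$ of its edges, and the associated $r$-line-graph has at most $rn^{r-1}$ blocks. Also, Theorem \ref{thm:ex} is trivial if $\kappa>\log n$. So it suffices to prove the next statement.

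\begin{theorem}\label{thm:line}
For every $r\geq 2$ there exists $C$ such that the following holds for all large $n$. Let $1\leq\kappa\leq\log n$, let $r\mid\ell$ and $\ell\geq C\frac{\log(2\kappa)}{\kappa}\log n$. If $G$ is an $r$-line-graph with at most $n^r$ vertices and $\dens(G)\geq C\ell e^{4r\kappa}(\log n)^9$, then the hypergraph associated with $G$ contains a tight cycle of length $\ell$.
\end{theorem}

Theorem \ref{thm:girth} follows from Theorem \ref{thm:ex} with $\kappa=\frac{\epsilon}{8r}\log d$, since then $e^{4r\kappa}=d^{\epsilon/2}$. From now on we fix $r,n$ and $\kappa$, and set
$$\alpha=\frac{\kappa}{r\log n},\qquad T=3r^4\,\frac{\log(2\kappa)}{\kappa}\log n,\qquad M=\lceil 20T\rceil+r,\qquad \delta=\frac{1}{100rM^3\kappa e^{r\kappa}}.$$

\subsection{An overview of the proof}

The usual way to find short paths is to pass to an expander and grow a ball in it, as in \cite{SS,ST,Let,T}. If a set of relative size $e^{-s}$ grows by a factor of about $e^{\alpha s}$, then every halving of $s$ takes about $1/\alpha$ steps. Since $s$ starts at order $\log n$, the paths have length about $\frac1\alpha\log\log n$. Almost all of these steps are made when $s<1/\alpha$, that is, when the ball grows slowly. Our main point is that this entire range can be covered in $O(1/\alpha)$ steps.

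To this end, we replace expansion by a stronger property. In Section \ref{sec:exp} we find a probability measure on $V(G)$ which is well spread in every block and satisfies an entropy inequality with constant $\alpha$. We obtain it by trading density against entropy, much as Tomon's $\alpha$-maximal graphs \cite{T} trade density against size. Inequalities of this form are known as approximate tensorization of entropy \cite{CMT}, and they imply concentration of Lipschitz functions by the Herbst argument (see \cite{Led}).

We would like to apply this to the length of a shortest tight path from a fixed vertex $x$. This function is not Lipschitz, as tight paths have a direction and cannot repeat a coordinate. In Section \ref{sec:dist} we show that the Herbst argument tolerates a small set of failures. In Section \ref{sec:paths} we show that there are few failures, even if the paths are confined to a small, greedily chosen set of coordinates. Reserving coordinates for different paths is a familiar device, see for example \cite{ST,T,ABSZZ}.

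It follows that most vertices can be reached from $x$ by a short tight path, and can also reach $x$ by one, the two paths using different coordinates. In Section \ref{sec:cycle} we close these paths into a cycle and adjust its length.

\section{Expansion}\label{sec:exp}

Let $\pi$ be a probability measure on $V(G)$ with full support, and let $F$ be a positive function on $V(G)$. For a nonempty $S\subset V(G)$, let $F_S=\frac{1}{\pi(S)}\sum_{y\in S}\pi(y)F(y)$ and
$$\Ent_S(F)=\sum_{y\in S}\pi(y)F(y)\log\frac{F(y)}{F_S}.$$
We write $\Ent(F)$ when $S=V(G)$. For every $a>0$ we have
\begin{equation}\label{eq:var}
\Ent_S(F)\leq\sum_{y\in S}\pi(y)\Big(F(y)\log\frac{F(y)}{a}-F(y)+a\Big),
\end{equation}
because the right hand side is minimized by $a=F_S$. Call $(G,\pi)$ a \emph{$D$-expander} if
\begin{enumerate}
\item[(E1)] $\pi(y)\leq\pi(B)/D$ for every block $B$ and every $y\in B$,
\item[(E2)] $\pi(y)\geq n^{-3r^2}$ for every $y\in V(G)$, and
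\item[(E3)] $\alpha\Ent(F)\leq\sum_B\Ent_B(F)$ for every positive $F$, where $B$ runs over all blocks.
\end{enumerate}
None of these conditions depends on the order of the coordinates.

\begin{lemma}\label{lem:exp}
Let $G$ be an $r$-line-graph with at most $n^r$ vertices and density at least $d$. Then some subgraph $G'$ of $G$ carries a measure $\pi$ such that $(G',\pi)$ is a $de^{-\kappa-2r}$-expander.
\end{lemma}

\begin{proof}
Let $h(u)=(1+u)\log(1+u)-u$. For $w\geq 0$ and $c>0$ put $\varphi(w,c)=c\,h(w/c)$. Also put $\varphi(0,0)=0$, and $\varphi(w,0)=\infty$ for $w>0$. Then $\varphi$ is nonnegative and lower semicontinuous. For a probability measure $\pi$ on $V(G)$ and nonnegative numbers $c=(c_B)$ indexed by the blocks, define
$$\Phi(\pi,c)=\sum_B\Big(dc_B+\sum_{y\in B}\varphi(\pi(y),c_B)\Big)+\alpha\sum_y\pi(y)\log\frac1{\pi(y)}.$$
The sublevel sets of $\Phi$ are compact, so $\Phi$ attains its minimum at some $(\pi,c)$. Comparing with the choice $\pi(y)=c_B=1/|V(G)|$ for all $y$ and $B$, we get
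$$\Phi(\pi,c)\leq r+rh(1)+\alpha\log|V(G)|\leq 2r+\kappa.$$

Let $G'$ be induced on the support of $\pi$. A block that misses the support has $c_B=0$, and every other block has $c_B>0$. From now on we consider only vertices and blocks of $G'$. For $y\in B$ write $u_{B,y}=\pi(y)/c_B$. The derivative of $\Phi$ in $c_B$ vanishes, so
\begin{equation}\label{eq:c}
\sum_{y\in B}\big(u_{B,y}-\log(1+u_{B,y})\big)=d.
\end{equation}
The derivatives in the variables $\pi(y)$ are all equal, so there is a number $\mu$ such that
\begin{equation}\label{eq:pi}
\sum_{B\ni y}\log(1+u_{B,y})+\alpha\log\frac1{\pi(y)}=\mu\qquad\text{for every }y\in V(G').
\end{equation}
Since $u\log(1+u)=h(u)+u-\log(1+u)$, equation (\ref{eq:c}) gives
$$\sum_{y\in B}\pi(y)\log(1+u_{B,y})=dc_B+\sum_{y\in B}\varphi(\pi(y),c_B).$$
Hence, averaging (\ref{eq:pi}) with respect to $\pi$ shows that $\mu=\Phi(\pi,c)\leq 2r+\kappa$.

Every term on the left of (\ref{eq:pi}) is nonnegative. Thus $u_{B,y}\leq e^{2r+\kappa}$, while (\ref{eq:c}) implies $c_B\leq\pi(B)/d$. Together these give (E1). Similarly $\log(1/\pi(y))\leq(2r+\kappa)/\alpha\leq 3r^2\log n$, which is (E2).

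Both sides of (E3) are homogeneous in $F$, so we may assume that $\nu=F\pi$ is a probability measure. We compare $(\pi,c)$ with $(\nu,c')$, where $c'_B=F_Bc_B$. Fix a block $B$, and write $u_y=u_{B,y}$ and $v_y=\nu(y)/c'_B=u_yF(y)/F_B$. By (\ref{eq:c}),
\begin{align*}
dc'_B+\sum_{y\in B}\varphi(\nu(y),c'_B)
&=c'_B\sum_{y\in B}\big(h(v_y)+u_y-\log(1+u_y)\big)\\
&=c'_B\sum_{y\in B}\Big(v_y\log(1+u_y)+(1+v_y)\log\frac{1+v_y}{1+u_y}-v_y+u_y\Big).
\end{align*}
The log-sum inequality gives $(1+v)\log\frac{1+v}{1+u}\leq v\log\frac vu$, and we have $\sum_{y\in B}v_y=\sum_{y\in B}u_y$. So the last expression is at most $\sum_{y\in B}\nu(y)\log(1+u_y)+\Ent_B(F)$. Summing over the blocks and using (\ref{eq:pi}), we obtain
$$\Phi(\nu,c')\leq\sum_y\nu(y)\Big(\mu-\alpha\log\frac1{\pi(y)}+\alpha\log\frac1{\nu(y)}\Big)+\sum_B\Ent_B(F)=\mu-\alpha\Ent(F)+\sum_B\Ent_B(F).$$
As $\Phi(\nu,c')\geq\mu$ by minimality, (E3) follows.
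\end{proof}

\section{Distance functions}\label{sec:dist}

Let $(G,\pi)$ be a $D$-expander, and let $g$ be a function from the blocks of $G$ to $\{0,1,\dots,M\}$. One should think of $g(B)$ as the time at which $B$ is reached, with $g(B)=M$ if it is never reached. Put
$$w_t=\sum_{B:\,g(B)\leq t}\pi(B).$$
A vertex $y$ \emph{leaks at time $t$} if there is an $i$ such that $g(B_i(y))\leq t$ and $g(B_{i+1}(y))>t+1$. We call $g$ a \emph{distance function} if it takes the value $0$, and for every $0\leq t\leq M-2$ the vertices that leak at time $t$ have total measure at most $\delta w_{t+1}$.

The definition only restricts how $g$ changes in the direction in which tight paths move. However, the $r$ blocks through a vertex are arranged in a cycle, so at a vertex that never leaks we get a bound in both directions. This is what makes the next lemma work.

\begin{lemma}\label{lem:herbst}
If $g$ is a distance function, then the vertices $y$ with $g(B_i(y))<M$ for every $i$ have measure at least $9/10$.
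\end{lemma}

\begin{proof}
Let $f(y)=\min_ig(B_i(y))$. Call $y$ \emph{regular} if $g(B_{i+1}(y))\leq g(B_i(y))+1$ for every $i$. In this case $g(B_i(y))\leq f(y)+r-1$ for every $i$. For $0\leq\lambda\leq\kappa$, put $F_\lambda=e^{-\lambda f}$ and $Z(\lambda)=\sum_y\pi(y)F_\lambda(y)$. Let $\eta=rM\delta e^{r\kappa}=1/(100M^2\kappa)$.

\begin{claim}\label{cl:irr}
The sum of $\pi(y)F_\lambda(y)$ over the vertices that are not regular is at most $\eta Z(\lambda)$.
\end{claim}

\begin{proof}
Suppose that $y$ is not regular. Start from an index at which $f(y)$ is attained, and move around the cycle of indices to the first $i$ with $g(B_{i+1}(y))>g(B_i(y))+1$. Then $t=g(B_i(y))$ is at most $f(y)+r-1$ and at most $M-2$, and $y$ leaks at time $t$. In particular, $F_\lambda(y)\leq e^{\lambda(r-1-t)}$. Each vertex lies in $r$ blocks, so
$$w_{t+1}\leq r\,\pi(f\leq t+1)\leq re^{\lambda(t+1)}Z(\lambda).$$
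Therefore, the sum in question is at most $\sum_{t=0}^{M-2}e^{\lambda(r-1-t)}\delta w_{t+1}\leq rM\delta e^{r\lambda}Z(\lambda)\leq\eta Z(\lambda)$.
\end{proof}

Let $m(s)=\min\{s,s^2\}$. For each block $B$, apply (\ref{eq:var}) to $F_\lambda$ with $a=e^{-\lambda g(B)}$. Writing $s=\lambda(g(B)-f(y))\geq 0$, the term of $y\in B$ equals
$$\pi(y)F_\lambda(y)(s-1+e^{-s})\leq\pi(y)F_\lambda(y)\,m(s).$$
Here $s\leq r\lambda$ if $y$ is regular, and $s\leq M\lambda$ always. So (E3) and Claim \ref{cl:irr} imply that
\begin{equation}\label{eq:ent}
\frac{\Ent(F_\lambda)}{Z(\lambda)}\leq\frac r\alpha\big(m(r\lambda)+\eta\,m(M\lambda)\big).
\end{equation}

Now we follow the Herbst argument. A direct computation shows that
$$\frac{d}{d\lambda}\,\frac{\log Z(\lambda)}{\lambda}=\frac{\Ent(F_\lambda)}{\lambda^2Z(\lambda)},\qquad\text{and}\qquad\lim_{\lambda\to 0}\frac{\log Z(\lambda)}{\lambda}=-\mathbb E_\pi f.$$
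As $f$ vanishes somewhere, (E2) gives $Z(\kappa)\geq n^{-3r^2}$. Also, $\int_0^\kappa m(b\lambda)\lambda^{-2}\,d\lambda=b(1+\log(b\kappa))$ for every $b\geq 1$. Integrating (\ref{eq:ent}), we get
\begin{align*}
\mathbb E_\pi f&=-\frac{\log Z(\kappa)}{\kappa}+\int_0^\kappa\frac{\Ent(F_\lambda)}{\lambda^2Z(\lambda)}\,d\lambda\\
&\leq\frac{3r^2\log n}{\kappa}+\frac{r^2\log n}{\kappa}\Big(r(1+\log(r\kappa))+\eta M(1+\log(M\kappa))\Big)\\
&\leq\frac{\log n}{\kappa}\big(4r^2+r^4+r^3\log\kappa\big)\leq T.
\end{align*}
In the last line we used $1+\log r\leq r$ and $\eta M(1+\log(M\kappa))\leq\eta M^2\kappa\leq 1$.

By Markov's inequality, $\pi(f\geq 20T)\leq 1/20$. By Claim \ref{cl:irr} with $\lambda=0$, the vertices that are not regular have measure at most $1/100$. Every other vertex $y$ satisfies $g(B_i(y))<20T+r-1<M$ for all $i$.
\end{proof}

\section{Finding tight paths}\label{sec:paths}

Let
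$$k_0=\Big\lceil\frac{32r^2M\log n}{\delta}\Big\rceil\qquad\text{and}\qquad k=\Big\lceil\frac{8k_0}{\delta}\Big\rceil.$$
In this section, $(G,\pi)$ is a $D$-expander with at most $n^r$ vertices, where
\begin{equation}\label{eq:D}
D>3k\log(rkn^r)\qquad\text{and}\qquad D\geq\frac{4(M+r)}{\delta}.
\end{equation}
We first split the coordinates into classes, each of which is light in every block.

\begin{claim}\label{cl:part}
The coordinates can be partitioned into $k$ classes such that for every class $U$, every $i$ and every $i$-block $B$, the vertices $y\in B$ with $y_i\in U$ have measure at most $2\pi(B)/k$.
\end{claim}

\begin{proof}
Put each coordinate in a uniformly random class, independently. Different vertices of an $i$-block have different $i$-th coordinates. So by (E1) and Chernoff's inequality, a given pair $(U,B)$ fails with probability at most $e^{-D/(3k)}$. There are at most $rkn^r$ pairs, and we are done by (\ref{eq:D}).
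\end{proof}

Fix such a partition and a vertex $x=(x_1,\dots,x_r)$. Let $X$ and $W$ be disjoint unions of classes. A \emph{$(W,X)$-path} is a tight path that starts with $x_1,\dots,x_r$, such that each later term lies outside $X$, and each later term that is not among the last $r-1$ lies in $W$. Let $R_t(W)$ be the set of blocks at which some $(W,X)$-path of at most $t$ steps ends, and put $w_t(W)=\sum_{B\in R_t(W)}\pi(B)$.

\begin{lemma}\label{lem:paths}
Let $X$ be a union of at most $k_0$ classes. Then there is a union $W$ of at most $k_0$ classes, disjoint from $X$, such that the vertices $y$ all of whose blocks belong to $R_{M-1}(W)$ have measure at least $9/10$.
\end{lemma}

\begin{proof}
Start with $W=\emptyset$. As long as there is a class disjoint from $X$ whose addition to $W$ multiplies $w_t(W)$ by at least $1+\delta/4$ for some $1\leq t\leq M-1$, add this class. Each $w_t(W)$ is monotone in $W$. It lies between $n^{-3r^2}$ and $r$, since $B_1(x)\in R_0(W)$. Hence each $t$ is responsible for at most
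$$\frac{\log(rn^{3r^2})}{\log(1+\delta/4)}\leq\frac{32r^2\log n}{\delta}$$
additions, and the process stops with at most $k_0$ classes.

For the final $W$, write $R_t=R_t(W)$ and $w_t=w_t(W)$. Let $g(B)$ be the least $t\leq M-1$ with $B\in R_t$, and let $g(B)=M$ if there is no such $t$. By Lemma \ref{lem:herbst}, it is enough to show that $g$ is a distance function. We have $g(B_1(x))=0$.

Fix $0\leq t\leq M-2$. For each $B\in R_t$, choose a $(W,X)$-path $P_B$ of at most $t$ steps that ends at $B$. Consider the pairs $(y,i)$ such that $B=B_i(y)$ is in $R_t$ and $B'=B_{i+1}(y)$ is not in $R_{t+1}$, and give the pair $(y,i)$ weight $\pi(y)$. We need to show that the total weight is at most $\delta w_{t+1}$. There are two kinds of pairs.

\begin{itemize}
\item[Case 1.] $y_i\in P_B\cup X$. The path $P_B$ has at most $M+r$ terms. By (E1) and Claim \ref{cl:part}, the total weight of these pairs is at most
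$$\sum_{B\in R_t}\pi(B)\Big(\frac{M+r}{D}+\frac{2k_0}{k}\Big)\leq\frac\delta2\,w_t\leq\frac\delta2\,w_{t+1}.$$

\item[Case 2.] $y_i\notin P_B\cup X$. Appending $y_i$ to $P_B$ gives a tight path of at most $t+1$ steps that ends at $B'$. It is not a $(W,X)$-path, as $B'\notin R_{t+1}$. The only possible reason is that $y_{i+1}$, which has just ceased to be one of the last $r-1$ terms, is neither in $W$ nor a coordinate of $x$. Since $y_{i+1}$ lies on $P_B$, it is then outside $X$. So the class of $y_{i+1}$ is disjoint from $X$, and adding it to $W$ would put $B'$ into $R_{t+1}$.

Let $b(B')$ be the total weight of the pairs of this kind with a given $B'$, and let $b=\sum_{B'}b(B')$. By Claim \ref{cl:part}, the coordinates $y_{i+1}$ of these pairs lie in at least $kb(B')/(2\pi(B'))$ different classes. Adding any one of them to $W$ brings $B'$ into $R_{t+1}$, which contributes $\pi(B')$ to $w_{t+1}$. Therefore, the increases of $w_{t+1}$ caused by the individual classes add up to at least $kb/2$, and some class causes an increase of at least $b/2$. The process has stopped, so $b/2<\frac\delta4w_{t+1}$.
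\end{itemize}

The two cases together have weight at most $\delta w_{t+1}$, as required.
\end{proof}

\section{Finding a tight cycle}\label{sec:cycle}

\begin{proof}[Proof of Theorem \ref{thm:line}]
Since $1\leq\kappa\leq\log n$, we have
$$M=O(\log n),\qquad 1/\delta=O(\kappa e^{r\kappa}(\log n)^3),\qquad k=O(\kappa^2e^{2r\kappa}(\log n)^8),$$
and $\log k=O(\log n)$. By Lemma \ref{lem:exp}, after passing to a subgraph we may assume that $(G,\pi)$ is a $D$-expander with $D\geq Ce^{-2r}\ell e^{3r\kappa}(\log n)^9$. If $C$ is large enough, then (\ref{eq:D}) holds, and also
$$D>2r\ell M^2\qquad\text{and}\qquad\ell\geq 2M+r.$$

Fix a partition as in Claim \ref{cl:part} and a vertex $x$. Apply Lemma \ref{lem:paths} with $X=\emptyset$, and let $W^+$ be the resulting set. Then apply it again with the order of the coordinates reversed and with $X=W^+$, and let $W^-$ be the resulting set. The vertices that satisfy both conclusions have measure at least $8/10$. Discard those that have a coordinate in $W^+\cup W^-\cup\{x_1,\dots,x_r\}$. By (E1) and Claim \ref{cl:part}, this removes measure at most $r(4k_0/k+1/D)\leq r\delta\leq 1/100$.

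For each remaining vertex $y$, we use the first conclusion for the block $B_1(y)$ and the second for the block $B_r(y)$. Reading the second path backwards, we obtain two tight paths:
\begin{enumerate}
\item a path $P_y$ that starts with $x_1,\dots,x_r$ and ends with $y_2,\dots,y_r$, all of whose other terms are in $W^+$;
\item a path $Q_y$ that starts with $y_1,\dots,y_{r-1}$ and ends with $x_1,\dots,x_r$, all of whose other terms are in $W^-$.
\end{enumerate}
For each of them, the number of steps is a positive multiple of $r$ that is less than $M$. By the pigeonhole principle, there are $s,s'<M$ and a set $Y$ of remaining vertices with $\pi(Y)\geq 1/(2M^2)$, such that $P_y$ makes $s$ steps and $Q_y$ makes $s'$ steps for every $y\in Y$.

As long as some block contains at least one but at most $\ell$ vertices of $Y$, remove these vertices from $Y$. Each block is used at most once, so by (E1) we remove measure at most
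$$\sum_B\frac{\ell\,\pi(B)}{D}=\frac{r\ell}{D}<\frac1{2M^2}.$$
Hence we are left with a nonempty set $Y'$ such that every block meeting $Y'$ contains more than $\ell$ of its vertices.

Define $j$ by $\ell=s+s'+(j-1)r$. Then $j\geq 2$ is an integer, and $jr\leq\ell$. We can greedily build a tight path $u_1,\dots,u_{jr}$ in the subgraph induced on $Y'$, because at each step the current block offers more than $\ell$ choices for the next term. Let
$$y=(u_1,\dots,u_r)\qquad\text{and}\qquad z=(u_{(j-1)r+1},\dots,u_{jr}),$$
so $y,z\in Y$. Write down $P_y$, then $u_{r+1},\dots,u_{(j-1)r}$, and then $Q_z$. Finally, identify the last $r$ terms of this sequence with the first $r$, which are $x_1,\dots,x_r$ in both cases. We get a cyclic sequence of length
$$(r+s)+(j-2)r+(r+s')-r=\ell.$$
Any $r$ consecutive terms of it are consecutive in $P_y$, in $Q_z$, or in $u_2,\dots,u_{jr-1}$, so they form an edge. The terms are distinct: both $P_y$ and $Q_z$ are tight paths, $W^+$ and $W^-$ are disjoint, and the $u_i$ avoid $W^+$, $W^-$ and the coordinates of $x$. Thus we have found a tight cycle of length $\ell$.
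\end{proof}

\section{Concluding remarks}\label{sec:conc}

Let us explain why both ends of the range in Theorem \ref{thm:girth} are close to optimal. For the lower end we use the standard deletion argument. Let $\gamma=1/(4r!)$, and keep each $r$-subset of $[n]$ independently with probability $p=\gamma n^{-1+(r-1)/\ell}$. For $r<j\leq\ell$, the expected number of tight cycles of length $j$ is at most $(np)^j\leq\gamma^{j-1}n^rp$. For large $n$, these numbers add up to at most half of the expected number of edges. Deleting an edge from each such cycle, we obtain a hypergraph with $\Omega(n^{r-1+(r-1)/\ell})$ edges and no tight cycle of length at most $\ell$. This also gives the lower bound in Corollary \ref{cor:beta}.

For the upper end, take all $r$-sets that meet a fixed set of $d\leq n/2$ vertices. This hypergraph has $\Omega(dn^{r-1})$ edges, and its tight cycles have length at most $rd$.

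The factor $\log\log d$ arises at a single place, namely the range $1\leq\lambda\leq\kappa$ of the integral in Lemma \ref{lem:herbst}. There the right hand side of (\ref{eq:ent}) is linear in $\lambda$ rather than quadratic, so every dyadic interval contributes about $1/\alpha$. It would be very interesting to remove this factor. Theorem \ref{thm:girth} without it would imply Conlon's conjecture, by taking $d=n^{C/\ell}$.

We have not tried to optimize the power of $\log n$ in Theorem \ref{thm:ex}. It cannot be removed completely for $r\geq 3$, since at $\ell=\Theta(\log n\cdot\log\log\log n/\log\log n)$ and $\kappa=\Theta(\log\log n)$ the cycle must in particular exist, and by \cite{J} a density of order $\log n/\log\log n$ is needed for that. Our argument does not address the exact density at which the first tight cycle appears.

\end{document}
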